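# Gramians, determinantal random point fields and the Gelfand–Levitan equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blower associated three determinantal random point fields with a linear system $(-A,B,C)$, and expressed the logarithmic derivatives of their generating functions through Gelfand–Levitan equations. This paper gives a short proof of that theorem. In each case the generating function is the determinant of the Gramian of one curve in Hilbert space. A single expansion of this determinant constructs the point field, identifies its correlation functions and gives the derivative. The proof needs neither an existence theorem for determinantal fields nor a differentiation formula for operator determinants. It also corrects a sign in the Zakharov–Shabat case.

## 1. Introduction

Several limit laws of random matrix theory are Fredholm determinants of Hankel operators or of their products. The best known example comes from the Airy kernel
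$$\int_0^\infty \mathrm{Ai}(x+u)\,\mathrm{Ai}(u+y)\,du,$$
which Tracy and Widom [13] used to describe the largest eigenvalue. Hankel determinants also occur in inverse scattering, where Dyson [6] related them to the Gelfand–Levitan equation. Blower [2] brought these subjects together by means of linear systems. We recall his setting.

For vectors in a complex Hilbert space, $\xi^\dagger\eta$ denotes the inner product, linear in $\eta$, and $\xi\eta^\dagger$ denotes the corresponding operator of rank one.

**Definition** *(Linear system).* Let $e^{-tA}$ be a bounded $C_0$ semigroup on a separable Hilbert space $H$, and give the domain $D(A)$ the graph norm. Let $B\in D(A)$, and let $C$ be a bounded linear functional on $D(A)$. Put
$$b(t)=e^{-tA}B,\qquad \phi(t)=Cb(t),\qquad \phi_{(x)}(s)=\phi(2x+s).$$
Thus $b:[0,\infty)\to D(A)$ and $\phi:[0,\infty)\to\mathbf C$ are bounded and continuous. Let $\Gamma_x$ be the Hankel operator on $L^2(0,\infty)$ with kernel $\phi(2x+s+u)$. The controllability and observability Gramians are given by
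$$L_x=\int_x^\infty b(t)b(t)^\dagger\,dt,\qquad \xi^\dagger Q_x\xi=\int_x^\infty|Ce^{-tA}\xi|^2\,dt\quad(\xi\in D(A)).\tag{1.1}$$

**Definition** *(Determinantal field).* A random point field on $(0,\infty)$ is a probability measure on locally finite configurations, with the $\sigma$-algebra generated by the numbers $\nu(E)$ of points in Borel sets $E$. It is determinantal with kernel $K$ if
$$\mathbf E\prod_{i=1}^k\nu(E_i)(\nu(E_i)-1)\cdots(\nu(E_i)-n_i+1)=\int_{E_1^{n_1}\times\dots\times E_k^{n_k}}\det[K(t_j,t_l)]_{j,l=1}^n\,dt\tag{1.2}$$
for all disjoint Borel sets $E_i$ and integers $n_i\ge0$, where $n=\sum n_i$.

Given a scalar or matrix function $\Phi$, the Gelfand–Levitan equation is
$$T(x,y)-\Phi(x+y)-\int_x^\infty T(x,s)\Phi(s+y)\,ds=0\qquad(0<x\le y),\tag{1.3}$$
where $T(x,\cdot)$ is required to be square integrable on $(x,\infty)$.

**Theorem 1.1.** *Suppose that, for every $x>0$, the operators $L_x$ and $Q_x$ are of trace class and have norm less than one. Consider the following cases.*

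*(i) $A=A^\dagger$ and $C=B^\dagger$, with $g_x(z)=\det(I+(z-1)\Gamma_x)$, $\Phi=\phi$ and $\lambda=1$.*

*(ii) $\phi$ is real, with $g_x(z)=\det(I+(z-1)\Gamma_x^2)$, $\Phi=\mathrm{diag}[-\phi,\phi]$ and $\lambda=1$.*

*(iii) $\phi$ is arbitrary and $\lambda\le1$ is real, with $g_x(z)=\det(I+(z-1)\Gamma_x\Gamma_x^\dagger)$ and*
$$\Phi=\begin{bmatrix}0&\bar\phi\\ \lambda\phi&0\end{bmatrix}.$$

*In each case there is a determinantal random point field on $(0,\infty)$ such that $\mathbf E z^{\nu(x,\infty)}=g_x(z)$ for all $x>0$ and $z\in\mathbf C$. Equation (1.3) has a unique solution, and*
$$\frac{\partial}{\partial x}\log g_x(1-\lambda)=\operatorname{trace}T(x,x)\qquad(x>0).\tag{1.4}$$

For $\lambda=1$ this is Theorem 1.2 of [2], with one necessary correction. Case (iii) is printed there with the matrix for $\lambda=-1$ on the right of (1.4), but with $g_x(0)$ on the left. That combination is false, as Example 4.2 shows. Theorem 1.1 includes both repairs: the printed matrix gives $g_x(2)$, in agreement with [2, Lemma 6.3], and the matrix with $+\phi$ gives $g_x(0)$.

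The proof in [2] quotes the existence theorem of Macchi [9] and Soshnikov [12] for the point fields. It obtains (1.4) from separate calculations in the state space, the last of which uses Lyapunov equations and traces involving the generator $A$. The shortest later treatment of the matrix identity known to us is that of Blower and Doust [3, Theorem 3.3], who take $C$ bounded on $H$. They double the state space, pass from the Hankel product to a block Hankel operator and then to an operator on the doubled space, and differentiate its determinant by the trace formula. The existence of the point field remains a separate matter.

Here the doubled system, the Lyapunov equations, the trace formula and the existence theorem are all dispensed with. We show that
$$g_x(z)=\det\Bigl(I+(z-1)\int_x^\infty v(t)v(t)^\dagger\,dt\Bigr),$$
where $v(t)=b(t)$ in case (i) and $v(t)=\sqrt2\,\phi_{(t)}$ in cases (ii) and (iii). We then read both conclusions off one series.

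The ingredients have earlier sources. The series is Fredholm's. The construction of a field from the kernel $K(I-K)^{-1}$ is Macchi's [9]; Borodin and Soshnikov [4] recall these densities and their relation to the extreme particle. The Gramian form of a Hankel product is the integrated version of its rank-one derivative, which is used by Tracy and Widom [13] and Krajenbrink [8]; see Bothner [5] for general Hankel products. Proposition 2.2 is a known formula, usually derived from the trace formula, as in [8] and [10, Section 9]. The elimination in section 4 is customary in inverse scattering; see [1] and [2, Lemma 6.2]. The contribution of this paper is the reduction of the whole theorem to Lemma 2.1.

Section 2 contains the expansion. In section 3 we construct the point fields and settle case (i), and in section 4 we treat the Hankel products.

## 2. Gramians and their determinants

For a trace class operator $X$, we use the definition
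$$\det(I+X)=\sum_{n=0}^\infty\operatorname{trace}(\Pi_nX^{\otimes n}),$$
where $\Pi_n$ is the projection onto antisymmetric tensors. This determinant is multiplicative, and for self-adjoint $X$ it equals $\prod_j(1+\mu_j)$, where the $\mu_j$ are the eigenvalues of $X$; see [11, Chapter 3].

**Definition** *(Contractive curve).* Let $v$ be a continuous map from $(0,\infty)$ to a separable Hilbert space, with $\int_0^\infty\|v(t)\|^2dt<\infty$. For bounded Borel functions $f$, put
$$W[f]=\int_0^\infty f(t)v(t)v(t)^\dagger\,dt,\qquad W_x=W[\mathbf 1_{(x,\infty)}].$$
These integrals converge in trace norm, and $W_x\ge0$. We call $v$ a contractive curve if $\|W_x\|<1$ for all $x>0$, and we call $W_x$ its Gramian.

**Lemma 2.1.** *Let $v$ be a contractive curve, and let $S$ be a positive invertible operator with $S-I$ of trace class. Put*
$$\Delta_S(t_1,\dots,t_n)=\det\bigl[v(t_j)^\dagger S^{-1}v(t_l)\bigr]_{j,l=1}^n,$$
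*with the value $1$ when $n=0$. Then $0\le\Delta_S\le\prod_j\|S^{-1/2}v(t_j)\|^2$, and*
$$\det(S+W[f])=\det S\,\sum_{n=0}^\infty\frac1{n!}\int_{(0,\infty)^n}\Delta_S(t_1,\dots,t_n)\prod_{j=1}^nf(t_j)\,dt.\tag{2.1}$$

**Proof.** The function $\Delta_S$ is the Gram determinant of the vectors $S^{-1/2}v(t_j)$. This gives the bounds, and hence absolute convergence.

Write $S+W[f]=S(I+X)$, where $X=S^{-1}W[f]$. Then $X^{\otimes n}$ is the integral, against $\prod_jf(t_j)\,dt$, of the rank-one operators
$$\bigl(S^{-1}v(t_1)\otimes\dots\otimes S^{-1}v(t_n)\bigr)\bigl(v(t_1)\otimes\dots\otimes v(t_n)\bigr)^\dagger.$$
The trace of $\Pi_n$ times this operator is $\Delta_S(t_1,\dots,t_n)/n!$. Summing over $n$ gives (2.1). $\square$

**Proposition 2.2.** *For a contractive curve and real $\lambda\le1$,*
$$\frac{d}{dx}\log\det(I-\lambda W_x)=\lambda\,v(x)^\dagger(I-\lambda W_x)^{-1}v(x)\qquad(x>0).\tag{2.2}$$

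**Proof.** The operator $S=I-\lambda W_x$ is positive and invertible, so $\det S>0$. Take $f=\lambda(\mathbf 1_{(x,\infty)}-\mathbf 1_{(y,\infty)})$ in (2.1). By the bound on $\Delta_S$, the terms with $n\ge2$ contribute $O(|y-x|^2)$ as $y\to x$. Hence
$$\frac{\det(I-\lambda W_y)}{\det(I-\lambda W_x)}=1+\lambda\int_x^yv(t)^\dagger S^{-1}v(t)\,dt+O(|y-x|^2),$$
and (2.2) follows because $v$ is continuous. $\square$

## 3. Random point fields from Gramians

The coefficients in (2.1) are nonnegative, so they can serve as probability densities.

**Proposition 3.1.** *For each contractive curve $v$, there is a determinantal random point field on $(0,\infty)$ with kernel $v(s)^\dagger v(t)$, and*
$$\mathbf Ez^{\nu(x,\infty)}=\det(I+(z-1)W_x)\qquad(x>0,\ z\in\mathbf C).\tag{3.1}$$

**Proof.** Fix $x>0$ and let $S=I-W_x$. Define a positive measure $\mathbf P_x$ on finite configurations in $(x,\infty)$ by giving $n$ points, taken in any order, the density $(\det S)\Delta_S(t_1,\dots,t_n)/n!$ on $(x,\infty)^n$. Let $h$ be a bounded Borel function that vanishes on $(0,x]$. Then (2.1), with $f=\mathbf 1_{(x,\infty)}+h$, reads
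$$\int\prod_j(1+h(t_j))\,d\mathbf P_x=\det(I+W[h]).\tag{3.2}$$
The choice $h=0$ shows that $\mathbf P_x$ is a probability measure, and $h=(z-1)\mathbf 1_{(x,\infty)}$ gives (3.1) under $\mathbf P_x$.

Next take $h=\sum_iu_i\mathbf 1_{E_i}$, with disjoint Borel sets $E_i\subset(x,\infty)$ and $u_i\ge0$. The left side of (3.2) becomes $\mathbf E\prod_i(1+u_i)^{\nu(E_i)}$. Expand the right side by (2.1) with $S=I$. Comparing the coefficients of $\prod_iu_i^{n_i}/n_i!$ gives (1.2) with $K(s,t)=v(s)^\dagger v(t)$.

The same generating function determines the joint law of the $\nu(E_i)$, and the right side of (3.2) does not involve $x$. So, for $y<x$, restriction to $(x,\infty)$ carries $\mathbf P_y$ to $\mathbf P_x$. By Kolmogorov's extension theorem, consistent laws on finite products of standard Borel spaces extend to the countable product [7, Theorem 6.14]. Applying this to the finite configurations in $(1,\infty),(\frac12,1],(\frac13,\frac12],\dots$, we obtain one field on $(0,\infty)$ whose restrictions are the $\mathbf P_x$.

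Monotone convergence extends (1.2) to all Borel subsets of $(0,\infty)$. In particular $\mathbf E\nu(0,\infty)=\int_0^\infty\|v\|^2<\infty$, so the configuration is almost surely finite. $\square$

Now assume the hypotheses of Theorem 1.1. Since $b$ is bounded and $\int_x^\infty\|b\|^2=\operatorname{trace}L_x<\infty$, the curve $b$ is contractive, with Gramian $L_x$. Define $\Xi_x:L^2(0,\infty)\to H$ by
$$\Xi_xf=\int_0^\infty f(s)b(x+s)\,ds,\qquad\text{so that}\qquad\Xi_x\Xi_x^\dagger=L_x.\tag{3.3}$$

**Proof of Theorem 1.1(i).** Here $\phi(s+t)=b(s)^\dagger b(t)$, so $\Gamma_x=\Xi_x^\dagger\Xi_x$ has the same nonzero eigenvalues as $L_x$, with multiplicity. Thus $g_x(z)=\det(I+(z-1)L_x)$, and Proposition 3.1 provides the field.

Equation (1.3) says that $T(x,y)=\eta^\dagger b(y)$, where
$$\eta^\dagger=b(x)^\dagger+\int_x^\infty T(x,s)b(s)^\dagger\,ds.$$
Substituting the first relation into the second gives $\eta^\dagger=b(x)^\dagger+\eta^\dagger L_x$. Conversely, this equation for $\eta$ yields a solution of (1.3). So the unique solution is
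$$T(x,y)=b(x)^\dagger(I-L_x)^{-1}b(y),$$
and (1.4) is (2.2) with $\lambda=1$. $\square$

## 4. Hankel products and the Zakharov–Shabat system

A Hankel operator times its adjoint is itself a Gramian, namely that of the translates of $\phi$.

**Lemma 4.1.** *Under the hypotheses of Theorem 1.1, $v(t)=\sqrt2\,\phi_{(t)}$ is a contractive curve in $L^2(0,\infty)$, with Gramian $W_x=\Gamma_x\Gamma_x^\dagger$.*

**Proof.** Since $\phi(s+t)=Ce^{-sA}b(t)$, (1.1) gives
$$\int_{2x}^\infty(r-2x)|\phi(r)|^2dr=\int_x^\infty\!\!\int_x^\infty|\phi(s+t)|^2ds\,dt=\int_x^\infty b(t)^\dagger Q_xb(t)\,dt\le\operatorname{trace}L_x.$$
As $\phi$ is bounded, it follows that $\int_0^\infty(1+r)|\phi(r)|^2dr<\infty$. Hence $\Gamma_x$ is Hilbert–Schmidt, $v$ is continuous by continuity of translation in $L^2$, and $\int_0^\infty\|v\|^2=\int_0^\infty r|\phi(r)|^2dr<\infty$.

For $t\ge x$ we have $(\Gamma_x^\dagger f)(2t-2x)=\phi_{(t)}^\dagger f$. Therefore
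$$\|\Gamma_x^\dagger f\|^2=2\int_x^\infty|\phi_{(t)}^\dagger f|^2dt=f^\dagger W_xf,$$
which identifies the Gramian.

Finally, let $f$ be continuous with compact support. The integral $\xi=\Xi_xf$ converges in $D(A)$, and $(\Gamma_xf)(s)=Ce^{-(x+s)A}\xi$. By (1.1) and (3.3),
$$\|\Gamma_xf\|^2=\xi^\dagger Q_x\xi\le\|Q_x\|\,\|L_x\|\,\|f\|^2.$$
So $\|W_x\|=\|\Gamma_x\|^2<1$. $\square$

**Proof of Theorem 1.1(iii).** Lemma 4.1 and Proposition 3.1 provide the field. Fix $x$, and write $p=\phi_{(x)}$ and $\tau_{jk}(s)=T_{jk}(x,x+s)$. The four entries of (1.3) are
$$\begin{aligned}\tau_{11}&=\lambda\Gamma_x\tau_{12},&\qquad\tau_{12}&=\bar p+\Gamma_x^\dagger\tau_{11},\\ \tau_{21}&=\lambda p+\lambda\Gamma_x\tau_{22},&\tau_{22}&=\Gamma_x^\dagger\tau_{21}.\end{aligned}$$
The right sides are continuous on $[0,\infty)$ whenever the $\tau_{jk}$ lie in $L^2$, so it suffices to solve in $L^2$ and take continuous representatives.

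Conjugate the first row, using $\overline{\Gamma_xf}=\Gamma_x^\dagger\bar f$, and eliminate the diagonal entries. This leaves
$$(I-\lambda W_x)\bar\tau_{12}=p,\qquad(I-\lambda W_x)\tau_{21}=\lambda p.$$
With $\psi=(I-\lambda W_x)^{-1}p$, the unique solution is therefore
$$\bar\tau_{12}=\psi,\qquad\tau_{21}=\lambda\psi,\qquad\bar\tau_{11}=\tau_{22}=\lambda\Gamma_x^\dagger\psi.$$
Now $(\Gamma_x^\dagger\psi)(0)=p^\dagger\psi$ is real, and $v(x)=\sqrt2\,p$. Hence
$$\operatorname{trace}T(x,x)=2\lambda\,p^\dagger\psi=\lambda\,v(x)^\dagger(I-\lambda W_x)^{-1}v(x),$$
and (1.4) is again (2.2). $\square$

**Proof of Theorem 1.1(ii).** For real $\phi$ we have $\Gamma_x^2=\Gamma_x\Gamma_x^\dagger$, so $g_x$ and the field are those of (iii). Moreover,
$$M^{-1}\begin{bmatrix}0&\phi\\ \phi&0\end{bmatrix}M=\begin{bmatrix}-\phi&0\\0&\phi\end{bmatrix},\qquad M=\begin{bmatrix}1&1\\-1&1\end{bmatrix}.$$
Thus $T\mapsto M^{-1}TM$ is a trace-preserving bijection from the solutions in case (iii), with $\lambda=1$, to the solutions in case (ii). $\square$

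**Example 4.2** *(The sign in case (iii)).* Take $H=\mathbf C$ and $A=B=C=1$, and put $r=e^{-2x}/2$. Then $L_x=Q_x=r<1$ and $g_x(z)=1+(z-1)r^2$. For the matrix printed in [2], which has $\lambda=-1$, the solution of (1.3) is
$$T(x,y)=\frac{e^{-x-y}}{1+r^2}\begin{bmatrix}-r&1\\-1&-r\end{bmatrix}.$$
So $\operatorname{trace}T(x,x)=-4r^2/(1+r^2)=\partial_x\log g_x(2)$ is negative, whereas $\partial_x\log g_x(0)=4r^2/(1-r^2)$ is positive.

**Remarks.**

(i) In cases (ii) and (iii) the kernel of the field is
$$K(s,t)=2\int_0^\infty\bar\phi(2s+u)\phi(2t+u)\,du.$$
It does not depend on $x$, so one field has all the generating functions $g_x$. The factor $2$ matches the two diagonal entries of $T$.

(ii) The proof never uses the assumption that $Q_x$ is of trace class. Indeed, cases (ii) and (iii) need no linear system. They hold for every continuous $\phi$ such that $\int_0^\infty(1+r)|\phi(r)|^2dr<\infty$ and $\|\Gamma_x\|<1$ for all $x>0$.
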